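\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{problem}{Problem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\bN{\mathbb N}
\def\bZ{\mathbb Z}
\def\cC{\mathcal C}
\newcommand{\cp}{\operatorname{cp}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Parity biases in copartitions]{Parity biases in copartitions and
the positivity conjectures of Burson and Eichhorn}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
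We prove both positivity conjectures of Burson and Eichhorn on products
connected to copartitions. More precisely, we show that the
$(a,b,m)$-copartitions of $n$ with an even number of ground parts are, for
every $n$, at least as numerous as those with an odd number, if and only if
$a=kb+cm$ with integers $k\ge 1$ and $c\ge 0$. The first conjecture is the
case $c=0$. We also establish the conjectured finite analogue, and remove
its hypothesis $a+b=m$. Both results are specializations of a positivity
theorem for a weighted product in two variables.
\end{abstract}
\maketitle

\section{Introduction}
We write $\bN=\{1,2,\ldots\}$ and $\bN_0=\bN\cup\{0\}$, and $[u,v]$ stands
for the set of integers $h$ with $u\le h\le v$. All series in this paper are
formal. The notation $f\succeq g$, or $g\preceq f$, means that every
coefficient of $f-g$ is non-negative. As in \cite{GR}, we put
$$(x;q)_n:=\prod_{0\le j<n}(1-xq^j)\quad\text{and}\quad
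(x,y;q)_n:=(x;q)_n(y;q)_n$$
for $n\in\bN_0\cup\{\infty\}$. The \emph{$q$-binomial coefficients} are
$$\qbin{r}{j}:=\frac{(q^{r-j+1};q)_j}{(q;q)_j}\qquad(r\in\bZ,\ j\in\bN_0),$$
and they are zero for $j<0$. The upper entry is allowed to be negative.
For $0\le r<j$ the coefficient vanishes, and for $0\le j\le r$ it is the
generating function of the partitions with at most $j$ parts, each at most
$r-j$ (cf.\ \cite[Chapter~3]{And76}). The size and the number of parts of a
partition $\lambda$ are denoted by $|\lambda|$ and $\ell(\lambda)$.

Copartitions were introduced by Burson and Eichhorn \cite{BE1} as a
generalization of Andrews' partitions with even parts below odd parts
\cite{And18}. Let $a,b,m\in\bN$. An \emph{$(a,b,m)$-copartition} consists of
a partition $\lambda$ with parts in $a+m\bN_0$ (the \emph{ground}), a
partition $\mu$ with parts in $b+m\bN_0$ (the \emph{sky}), and a rectangle
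with $\ell(\mu)$ rows of length $m\ell(\lambda)$. Its size is
$|\lambda|+|\mu|+m\ell(\lambda)\ell(\mu)$. Let $\cC(n)$ be the set of
$(a,b,m)$-copartitions of size $n$. For real $z\ge 0$ we study the weighted
counting functions
$$\cp^e_n(a,b,m;z):=\sum_{\substack{(\lambda,\mu)\in\cC(n)\\
\ell(\lambda)\text{ even}}}z^{\ell(\lambda)}\quad\text{and}\quad
\cp^o_n(a,b,m;z):=\sum_{\substack{(\lambda,\mu)\in\cC(n)\\
\ell(\lambda)\text{ odd}}}z^{\ell(\lambda)}.$$
Sorting by $w=\ell(\lambda)$ and $s=\ell(\mu)$ gives (cf.\ \cite{BE1,BE2},
or \eqref{eqinf} below)
\begin{align}\label{eqgf}
\sum_{n\ge 0}\left(\cp^e_n(a,b,m;z)-\cp^o_n(a,b,m;z)\right)q^n
&=\sum_{w,s\ge 0}\frac{(-z)^wq^{aw+bs+mws}}{(q^m;q^m)_w(q^m;q^m)_s}
\nonumber\\
&=\frac{(-zq^{a+b};q^m)_\infty}{(-zq^a,q^b;q^m)_\infty}.
\end{align}

For $z=1$ and $(a,b,m)=(2,2,4)$, the product in \eqref{eqgf} is
$(-q^4;q^4)_\infty/(q^4;q^8)_\infty$. Chern \cite{Ch21} obtained this series,
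and with it a bias, for Andrews' partitions. Burson and Eichhorn \cite{BE2}
gave a combinatorial proof of that bias in the language of copartitions,
and were led to the following two conjectures.

\begin{conjecture}[{\cite[Conjecture~5.1]{BE2}}]\label{conj1}
If $a,b,m\in\bN$ and $b\mid a$, then
$$\frac{(-q^{a+b};q^m)_\infty}{(-q^a,q^b;q^m)_\infty}\succeq 0.$$
\end{conjecture}

\begin{conjecture}[{\cite[Conjecture~5.3]{BE2}}]\label{conj2}
If $a,b,m,N,M\in\bN$ satisfy $b\mid a$, $a+b=m$ and $N\le M$, then
$$\frac{(-q^{m};q^m)_{N+M-1}}{(-q^a;q^m)_N(q^b;q^m)_M}\succeq 0.$$
\end{conjecture}

They proved Conjecture~\ref{conj1} for $a=b$ \cite[Theorem~5.2]{BE2}. The
case $(a,b,m)=(3,1,4)$ follows from Craig's theorem \cite{Cr} that
$1/(q,-q^3;q^4)_\infty\succeq 0$. Recently, Li \cite{Li} established the
inequality in Conjecture~\ref{conj1} when $a\ge b$ and $a\equiv b\pmod m$,
and verified the conjecture in general for the coefficients of $q^n$ with
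$n<a+2m$. Li also reduced Conjecture~\ref{conj2} to the case $N=M$, proved it
for $N=1$ and for $a=b$, and showed that each of the finite products has at
most finitely many negative coefficients. Both conjectures were left open
there.

We settle both, in stronger forms. Our first theorem determines all triples
$(a,b,m)$ for which the bias holds.

\begin{theorem}\label{th1}
Let $a,b,m\in\bN$ and $0<z\le 1$. The inequality
$$\cp^e_n(a,b,m;z)\ge \cp^o_n(a,b,m;z)$$
holds for all $n\ge 0$ if and only if $a=kb+cm$ for some $k\in\bN$ and
$c\in\bN_0$.
\end{theorem}

The next theorem is the finite analogue. It requires no relation between
$a+b$ and $m$.

\begin{theorem}\label{th2}
Let $a=kb+cm$ with $b,m,k\in\bN$ and $c\in\bN_0$, and let $0\le z\le 1$.
For all $N,M\in\bN$ with $N+c\le M$ we have
$$\frac{(-zq^{a+b};q^m)_{N+M-1}}{(-zq^a;q^m)_N(q^b;q^m)_M}\succeq 0.$$
\end{theorem}

\begin{remark}
Take $z=1$. The case $c=0$ of Theorem~\ref{th1} is Conjecture~\ref{conj1},
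and the case $k=1$ is Li's result for $a\equiv b\pmod m$. The case $c=0$,
$m=a+b$ of Theorem~\ref{th2} is Conjecture~\ref{conj2}.
\end{remark}

The positivity in fact holds with $q^b$ and $q^m$ replaced by independent
variables. For $k\in\bN$ and $c\in\bN_0$, define
\begin{equation}\label{eqF}
F_{N,M}(y;q):=\frac{(-zy^{k+1}q^c;q)_{N+M-1}}{(-zy^kq^c;q)_N(y;q)_M}.
\end{equation}

\begin{theorem}\label{th3}
Let $k\in\bN$, $c\in\bN_0$ and $0\le z\le 1$. As a power series in $y$ and
$q$, we have $F_{N,M}(y;q)\succeq 0$ whenever $N,M\in\bN$ and $N+c\le M$,
and also when $N=M=\infty$.
\end{theorem}

Our method has a parallel in the work of Schlosser and Zhou \cite{SZ} on residue
class biases in partitions, which extends results of Kim--Kim--Lovejoy
\cite{KKL} and Chern \cite{Ch22}. They expand the bias as a double sum,
isolate the factor responsible for the signs, and let a geometric series from
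the positive part absorb it. For instance, they use that
$(1-q)/(1-xq)\succeq 0$ for $x\ge 1$; see
\cite[Proposition~2.3 and Theorem~2.6]{SZ}. The product \eqref{eqgf} has
infinitely many signed factors, and its individual factors do not absorb them
(cf.\ \cite[Section~2]{Li}). We therefore extract the coefficient of $y^n$
in \eqref{eqF} first. It turns out to be a coefficient of a product of two
generating functions of walks, a signed one for the ground and a positive one
for the sky. A similar absorption can be carried out in this new product, by means
of the following theorem.

\begin{theorem}\label{th4}
Let $k\in\bN$ and $0\le z\le 1$. For a finite set $S\subset\bZ$ put
$$D_S(t):=\sum_{J}\prod_{h\in J}(-tq^h),$$
where $J$ runs over the subsets of $S$ in which any two elements differ by
more than $k$. If $S''\subseteq S'\subseteq S$, then
$$\frac{D_{S''}(t)\,D_{S'}(-zt)}{D_S(t)\,D_S(-zt)}\succeq 0$$
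as a power series in $t$ whose coefficients are Laurent polynomials in $q$.
\end{theorem}

The positivity of a single quotient $D_{S'}(t)/D_S(t)$, and the expansion of
a walk generating function over self-avoiding paths used below, are classical.
They belong to the theory of Cartier--Foata \cite{CF} and to Viennot's heaps
of pieces \cite{Vi}. We include the short proofs that we need.

Section~\ref{sec2} contains the proofs of Theorems~\ref{th4} and \ref{th1}.
The same argument covers the coefficients of small degree in $y$ of the finite
products. In Section~\ref{sec3} we treat the remaining coefficients by an
injection, and so obtain Theorems~\ref{th3} and \ref{th2}. Section~\ref{sec4}
discusses the sharpness of our hypotheses.

\section{The proofs of Theorems \ref{th1} and \ref{th4}}\label{sec2}

In this section and the next, $k\in\bN$, $c\in\bN_0$ and $0\le z\le 1$ are
fixed. We begin with a double sum for the finite products. It is a form of
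the $q$-Pfaff--Saalsch\"utz summation (cf.\ \cite[Appendix~(II.12)]{GR}), and
we derive it from the recurrence
\begin{equation}\label{eqpascal}
\qbin{r}{j}=\qbin{r-1}{j}+q^{r-j}\qbin{r-1}{j-1},
\end{equation}
which is valid for all integers $r$ and $j$.

\begin{lemma}\label{lemds}
For $N,M\in\bN$ we have
$$\frac{(xy;q)_{N+M-1}}{(x;q)_N(y;q)_M}=\sum_{w,s\ge 0}C_{N,M}(w,s)x^wy^s,$$
where
$$C_{N,M}(w,s):=q^{ws}\qbin{N-1-s+w}{w}\qbin{M-1-w+s}{s}.$$
\end{lemma}
\begin{proof}
Denote the double sum by $\Psi_{N,M}$, for arbitrary integers $N$ and $M$,
and put $X=xq^{N-1}$ and $Y=yq^{M-1}$. Applying \eqref{eqpascal} to the
second $q$-binomial coefficient, we find
$$C_{N,M}(w,s)=C_{N,M-1}(w,s)+q^{M-1}C_{N-1,M}(w,s-1).$$
Hence $\Psi_{N,M}=\Psi_{N,M-1}+Y\Psi_{N-1,M}$, and by symmetry
$\Psi_{N,M}=\Psi_{N-1,M}+X\Psi_{N,M-1}$. Elimination gives
$$(1-Y)\Psi_{N,M}=(1-XY)\Psi_{N,M-1}\quad\text{and}\quad
(1-X)\Psi_{N,M}=(1-XY)\Psi_{N-1,M}.$$
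The product satisfies the same two recurrences, so it remains to compare the
two sides for $N=M=1$. Now $C_{1,1}(w,s)$ is $1$ if $ws=0$, and is $0$
otherwise. Thus $\Psi_{1,1}=(1-xy)/((1-x)(1-y))$, as required.
\end{proof}

Letting $N,M\to\infty$ in Lemma~\ref{lemds}, we recover
\begin{equation}\label{eqinf}
\frac{(xy;q)_\infty}{(x,y;q)_\infty}
=\sum_{w,s\ge 0}\frac{q^{ws}x^wy^s}{(q;q)_w(q;q)_s}.
\end{equation}
Taking $x=-zy^kq^c$ in the lemma, we get
\begin{equation}\label{eqfn}
[y^n]F_{N,M}(y;q)=\sum_{\substack{w,s\ge 0\\ kw+s=n}}(-zq^c)^wC_{N,M}(w,s).
\end{equation}

The signs in \eqref{eqfn} will be removed with the following lemma. Call a
series \emph{geometric} if it has the form $1/(1-P(t))$, where $P(t)\succeq 0$
is a power series in $t$ with $P(0)=0$ whose coefficients are Laurent
polynomials in $q$.

\begin{lemma}\label{lemabs}
If $R(t)$ is a finite product of geometric series, then
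$R(t)R(-zt)\succeq 0$.
\end{lemma}
\begin{proof}
We may assume that $R(t)=1/(1-P(t))$. Let $P_0$ and $P_1$ be the even and the
odd part of $P(zt)$ with respect to $t$. Then
\begin{align*}
R(t)R(-zt)&=\frac{1-P(zt)}{1-P(t)}\cdot\frac{1}{(1-P_0)^2-P_1^2}\\
&=\left(1+\frac{P(t)-P(zt)}{1-P(t)}\right)
\sum_{j\ge 0}\frac{P_1^{2j}}{(1-P_0)^{2j+2}}.
\end{align*}
Both factors have non-negative coefficients, because $0\le z\le 1$.
\end{proof}

For $P(t)=t$, the first factor in the last display is the quotient
$(1-q)/(1-xq)$ of \cite{SZ}, with $q=zt$ and $x=1/z$.

\begin{proof}[Proof of Theorem~\ref{th4}]
Let $h\in S$. According to whether $J$ contains $h$ or not, we have
\begin{equation}\label{eqdel}
D_S(t)=D_{S\setminus\{h\}}(t)-tq^hD_{S\setminus[h-k,h+k]}(t).
\end{equation}
We show by induction on $|S|$ that $D_{S'}/D_S$ is a finite product of
geometric series for every $S'\subseteq S$. This is trivial if $S'=S$.
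Otherwise choose $h\in S\setminus S'$. By \eqref{eqdel},
$$\frac{D_{S'}}{D_S}=\frac{D_{S'}}{D_{S\setminus\{h\}}}\cdot\frac{1}{1-P},
\quad\text{where}\quad
P=tq^h\frac{D_{S\setminus[h-k,h+k]}}{D_{S\setminus\{h\}}}.$$
The induction hypothesis applies to both quotients with denominator
$D_{S\setminus\{h\}}$. In particular $P\succeq 0$, and the claim follows.

With $R=D_{S'}/D_S$, the series in the theorem equals
$$\frac{D_{S''}(t)}{D_{S'}(t)}\cdot R(t)R(-zt).$$
It has non-negative coefficients by the claim and Lemma~\ref{lemabs}.
\end{proof}

To connect Theorem~\ref{th4} with \eqref{eqfn}, we consider walks on $\bZ$
with \emph{down steps} $h\to h-1$ of weight $1$ and \emph{up steps}
$h\to h+k$ of weight $tq^h$. The weight $\wt(\gamma)$ of a walk $\gamma$ is the
product of the weights of its steps. Let $G(u,v;t)$ be the total weight of
the walks from $u$ to $v$.

A walk from $u$ to $v$ with $w$ up steps has $d=u-v+kw$ down steps. An up step
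that is followed by $i$ further up steps and $e$ down steps starts at
$v-k(i+1)+e$. The $w$ numbers $e$ determine the walk, and they form an
arbitrary partition with at most $w$ parts, each at most $d$. Therefore
\begin{equation}\label{eqG}
G(u,v;t)=\sum_{\substack{w\ge 0\\ u-v+kw\ge 0}}
t^wq^{vw-k\binom{w+1}{2}}\qbin{u-v+(k+1)w}{w}.
\end{equation}
We also need the same sum without the second restriction,
\begin{equation}\label{eqK}
K(u,v;t):=\sum_{w\ge 0}t^wq^{vw-k\binom{w+1}{2}}\qbin{u-v+(k+1)w}{w}.
\end{equation}
Clearly $K(u,v;t)=G(u,v;t)$ for $u\ge v$. For all integers $u$ and $v$,
Equation~\eqref{eqpascal} gives
\begin{equation}\label{eqKrec}
K(u-1,v;t)=K(u,v;t)-tq^uK(u+k,v;t).
\end{equation}

In the next lemma we take $S=[-H,H]$ and abbreviate
$S(\alpha,\beta):=S\setminus[\alpha-k,\beta]$. A \emph{path} is a walk that
visits no integer twice. Its lowest and highest points are denoted by
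$\min\gamma$ and $\max\gamma$.

\begin{lemma}\label{lemwalk}
Let $u,v\in\bZ$ and $M\in\bN$. For all sufficiently large $H$ we have
\begin{equation}\label{eqpath}
G(u,v;t)\equiv\sum_{\gamma}\wt(\gamma)
\frac{D_{S(\min\gamma,\max\gamma)}(t)}{D_S(t)}\pmod{t^M},
\end{equation}
where $\gamma$ runs over the paths from $u$ to $v$ in $[-H,H+k]$. If
$u\ge v-1$, then also
\begin{equation}\label{eqKD}
K(u,v;t)\equiv\frac{D_{S(v,u)}(t)}{D_S(t)}\pmod{t^M}.
\end{equation}
\end{lemma}
\begin{proof}
Let $W$ be the matrix of the weights of the steps within $[-H,H+k]$, so that
the up steps are those starting in $S$. Since $W$ is nilpotent at $t=0$, the
series $\sum_{j\ge 0}W^j=(I-W)^{-1}$ converges formally. A walk from $u$ to
$v$ with fewer than $M$ up steps stays in $[v-kM,u+kM]$. For large $H$,
therefore, the $(u,v)$ entry of $(I-W)^{-1}$ is congruent to $G(u,v;t)$ modulo
$t^M$.

For any square matrix $W$, the expansion over permutations shows that
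$\det(I-W)$ is the sum, over all sets of vertex-disjoint directed cycles, of
the product of the negatives of their weights. Regard the entries as
indeterminates for a moment and differentiate with respect to $W_{vu}$.
A cycle through the edge $v\to u$ consists of this edge and a path from $u$ to
$v$, so we obtain
\begin{equation}\label{eqcof}
\det(I-W)\cdot\left((I-W)^{-1}\right)_{uv}
=\sum_{\gamma}\wt(\gamma)\det(I-W_\gamma).
\end{equation}
Here $\gamma$ runs over the paths from $u$ to $v$, and $W_\gamma$ arises from
$W$ by deleting the rows and columns of the vertices of $\gamma$.

We now determine the cycles of our graph. On the way from its highest vertex
to its lowest vertex, a cycle visits every integer in between, because down
steps have length $1$. It must then return in a single up step. Thus the
cycles are
$$h\to h+k\to h+k-1\to\cdots\to h\qquad(h\in S),$$
with vertex set $[h,h+k]$ and weight $tq^h$. It follows that
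$\det(I-W)=D_S(t)$. Moreover, no step can jump over $k+1$ consecutive integers.
Hence $[h,h+k]$ avoids a path $\gamma$ if and only if it avoids the whole
interval $[\min\gamma,\max\gamma]$, that is, if and only if
$h\notin[\min\gamma-k,\max\gamma]$. So
$\det(I-W_\gamma)=D_{S(\min\gamma,\max\gamma)}(t)$, and \eqref{eqcof} becomes
\eqref{eqpath}.

Suppose that $u\ge v$. A path from $u$ to $v$ has no up step. Indeed, its first
up step would start at some $h>v$, and the path would have to pass through $h$
again in order to reach $v$. Thus the only path is the straight descent, and
\eqref{eqKD} follows from \eqref{eqpath}. Finally, \eqref{eqKrec} and
\eqref{eqdel} give
$$K(v-1,v;t)\equiv\frac{D_{S(v,v)}(t)-tq^vD_{S(v,v+k)}(t)}{D_S(t)}
=\frac{D_{S(v,v-1)}(t)}{D_S(t)}\pmod{t^M},$$
which is \eqref{eqKD} for $u=v-1$.
\end{proof}

We can now prove the main result of this section.

\begin{proposition}\label{prosmall}
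Let $N,M\in\bN$ and $n\in\bN_0$. If
$$N-1+c\le k(M-1)\quad\text{and}\quad n+c+k-1\le k(M-1),$$
then $[y^n]F_{N,M}(y;q)\succeq 0$.
\end{proposition}
\begin{proof}
Put $L=M-1$, $B=kL$ and $v=n+c$, so that $n\le v$ and $v+k-1\le B$. Define
$$A_u(t):=K(u,v;-zt)\,G(n,B;t).$$
We first claim that
\begin{equation}\label{eqextr}
[t^L]A_{N-1+c}(t)=q^{k\binom{L}{2}}\,[y^n]F_{N,M}(y;q).
\end{equation}
Let $0\le w\le L$ and $s=n-kw$. By \eqref{eqK} and \eqref{eqG},
\begin{align*}
[t^w]K(N-1+c,v;-zt)&=(-zq^c)^wq^{nw-k\binom{w+1}{2}}\qbin{N-1-s+w}{w},\\
[t^{L-w}]G(n,B;t)&=q^{kL(L-w)-k\binom{L-w+1}{2}}\qbin{L-w+s}{s},
\end{align*}
where the second expression is zero if $s<0$. The exponents satisfy
$$nw-k\binom{w+1}{2}+kL(L-w)-k\binom{L-w+1}{2}=ws+k\binom{L}{2}.$$
Every term of \eqref{eqfn} has $w\le L$, since $n\le kL$. This proves
\eqref{eqextr}.

As $N-1+c\le B$, it now suffices to show that $A_u(t)$ has non-negative
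coefficients modulo $t^M$ for every integer $u\le B$. Assume first that
$v-1\le u\le B$. By Lemma~\ref{lemwalk}, for large $H$,
$$A_u(t)\equiv\sum_\gamma\wt(\gamma)\,
\frac{D_{S(\min\gamma,\max\gamma)}(t)\,D_{S(v,u)}(-zt)}{D_S(t)\,D_S(-zt)}
\pmod{t^M},$$
where $\gamma$ runs over paths from $n$ to $B$. Each such path has
$\min\gamma\le n\le v$ and $\max\gamma\ge B\ge u$. Consequently
$$S(\min\gamma,\max\gamma)\subseteq S(v,u)\subseteq S,$$
and every summand has non-negative coefficients by Theorem~\ref{th4}.

For $u\le v-2$ we use downward induction on $u$. Replacing $t$ by $-zt$ in
\eqref{eqKrec}, we get
$$A_u(t)=A_{u+1}(t)+ztq^{u+1}A_{u+1+k}(t).$$
Both indices on the right are greater than $u$ and at most $v+k-1\le B$, so
the induction hypothesis applies to them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
The coefficient of $y^nq^j$ in $F_{\infty,\infty}(y;q)$ equals the one in
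$F_{N,M}(y;q)$ as soon as $N,M>j$. Fix such an $N$, and then take $M$ so large
that Proposition~\ref{prosmall} applies. This shows that
\begin{equation}\label{eqFinf}
F_{\infty,\infty}(y;q)\succeq 0.
\end{equation}
If $a=kb+cm$, then the product in \eqref{eqgf} is $F_{\infty,\infty}(q^b;q^m)$,
and the inequality follows.

Conversely, suppose that $a$ has no such representation. A copartition with
empty ground and $k\ge 1$ sky parts has its size in $kb+m\bN_0$. Hence the only
copartition of size $a$ is the one with ground $(a)$ and empty sky, and
$\cp^e_a(a,b,m;z)=0<z=\cp^o_a(a,b,m;z)$.
\end{proof}

\section{Positivity of the finite products}\label{sec3}

In Sections~\ref{sec31} and \ref{sec32} we deal with the coefficients that
Proposition~\ref{prosmall} does not cover. There we assume that
\begin{equation}\label{eqass}
k\ge 2,\qquad M=N+c,\qquad L=M-1,\qquad n\ge 1,\qquad n+c\ge k(L-1)+2.
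\end{equation}
These conditions imply $n\ge N$. Indeed, $N=1$ if $L=0$, while
$n\ge 2L-c=L+N-1\ge N$ if $L\ge 1$. We write
$$T(w,s):=q^{cw}C_{N,M}(w,s)=q^{w(s+c)}\qbin{N-1-s+w}{w}\qbin{M-1-w+s}{s},$$
so that \eqref{eqfn} is the sum of $(-z)^wT(w,s)$ over $kw+s=n$.

\subsection{The terms of the double sum}\label{sec31}
The first $q$-binomial coefficient in $T(w,s)$ vanishes for $N\le s<N+w$, and
the second one vanishes for $M\le w<M+s$. The inequalities $s\ge N+w$ and
$w\ge M+s$ cannot hold together. So the nonzero terms are of the following
three types.

\begin{enumerate}[(I)]
\item $w\le L$ and $s\le L-c$. Then $T(w,s)$ is the generating function of the
partitions $\lambda=(\lambda_1,\ldots,\lambda_L)$, with zero entries allowed,
such that
\begin{equation}\label{eqbox}
L\ge\lambda_1\ge\cdots\ge\lambda_w\ge s+c\quad\text{and}\quad
s\ge\lambda_{w+1}\ge\cdots\ge\lambda_L\ge 0.
\end{equation}
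\item $w=j\le L$ and $s\ge N+j$. Then $T(j,s)=(-1)^j\varphi_j(s)$, where
$$\varphi_j(s):=q^{jM+\binom{j}{2}}\qbin{s-N}{j}\qbin{L-j+s}{L-j}\succeq 0.$$
\item $s=j\le L-c$ and $w=r\ge M+j$. Then $T(r,j)=(-1)^j\psi_j(r)$, where
$$\psi_j(r):=q^{cr+jM+\binom{j}{2}}\qbin{r-M}{j}\qbin{L-c-j+r}{L-c-j}
\succeq 0.$$
\end{enumerate}
The formulas in (II) and (III) come from the identity
$$q^{js}\qbin{N-1-s+j}{j}=(-1)^jq^{jN+\binom{j}{2}}\qbin{s-N}{j},$$
which is obtained by reversing the $j$ factors of $(q^{N-s};q)_j$.

Let $\delta=1$ if $n/k$ is an odd integer greater than $L$, and let $\delta=0$
otherwise. Let $\mathcal O$ be the set of pairs $(w,s)$ of type (I) with
$kw+s=n$ and $w$ odd.

\begin{lemma}\label{lemred}
Under the assumptions \eqref{eqass} we have
\begin{equation}\label{eqred}
[y^n]F_{N,M}(y;q)\succeq\qbin{L+n}{L}-\delta\qbin{L+n/k}{L}
-\sum_{(w,s)\in\mathcal O}T(w,s),
\end{equation}
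where the middle term is omitted if $\delta=0$.
\end{lemma}
\begin{proof}
A pair $(j,s)$ of type (II) contributes $z^j\varphi_j(s)\succeq 0$ to
\eqref{eqfn}. Since $n\ge N$, the pair $(0,n)$ is of this type, and it
contributes $\qbin{L+n}{L}$.

A pair $(r,j)$ of type (III) contributes $(-1)^{r+j}z^r\psi_j(r)$. Adding $c$
parts equal to $r$ to a partition shows that
\begin{equation}\label{eqrows}
q^{cr}\qbin{L-c-j+r}{L-c-j}\preceq\qbin{L-j+r}{L-j}.
\end{equation}
Suppose that $j\ge 1$. We compare this term with one in which
the two summation indices have exchanged their roles (a similar exchange
occurs in \cite{SZ}), namely the pair $(j,s)$
with $s=n-kj$. From $n=kr+j$ we get $s-r=(k-1)(r-j)\ge 0$. Thus
$s\ge r\ge M+j\ge N+j$, and $(j,s)$ is of type (II). The polynomials
$\qbin{u}{v}$ increase coefficientwise with $u\ge v$, so \eqref{eqrows} gives
$\psi_j(r)\preceq\varphi_j(s)$. Also $z^r\le z^j$. Hence the two contributions
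have a non-negative sum. Different pairs of type (III) have different values of
$j$, so no pair of type (II) is used twice.

A pair $(r,0)$ of type (III) has $r=n/k>L$, and its contribution can be
negative only if $r$ is odd. By \eqref{eqrows} and $z\le 1$, this accounts for
the middle term of \eqref{eqred}. Finally, a pair of type (I) contributes a
non-negative polynomial if $w$ is even, and at least $-T(w,s)$ if $w$ is odd.
\end{proof}

\subsection{An injection for the remaining terms}\label{sec32}

\begin{lemma}\label{leminj}
Under the assumptions \eqref{eqass}, the right-hand side of \eqref{eqred} has
non-negative coefficients.
\end{lemma}
\begin{proof}
Let $\mathcal B(r)$ be the set of partitions with at most $L$ parts, each at
most $r$. Its generating function is $\qbin{L+r}{L}$. Let $\mathcal A$ be the
set of triples $(\lambda,w,s)$ such that $(w,s)\in\mathcal O$ and $\lambda$
satisfies \eqref{eqbox}. It suffices to construct an injection
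$(\lambda,w,s)\mapsto\mu$ from $\mathcal A$ to $\mathcal B(n)$ with
$|\mu|=|\lambda|$, whose image avoids $\mathcal B(n/k)$ when $\delta=1$.

Let $(\lambda,w,s)\in\mathcal A$ and put $i=L-w$. We have
\begin{equation}\label{eq2i}
2i\le s+c\le L.
\end{equation}
The first inequality is trivial for $i=0$. For $i\ge 1$ it follows from
\eqref{eqass}, because
$$s+c=n+c-k(L-i)\ge k(i-1)+2\ge 2i.$$
Define
\begin{equation}\label{eqmu}
\mu=(\lambda_{w+1}+2w,\ldots,\lambda_L+2w,\ \lambda_1-2i,\ldots,\lambda_w-2i).
\end{equation}
We have added $2w$ to $i$ entries and subtracted $2i$ from $w$ entries, so
$|\mu|=|\lambda|$. Let $L'$ be the least even integer with $L'\ge L$. By
\eqref{eq2i} we have $2w=2L-2i\ge L$, so the first $i$ entries of $\mu$ are at
least $L'$. By \eqref{eqbox} and \eqref{eq2i}, the other entries lie in
$[0,L-2i]$. Here $L-2i<L'$; for $i=0$ this holds because $L=w$ is then odd.
Thus $\mu$ is a partition with exactly $i$ parts that are at least $L'$.
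In particular $\mu$ determines $i$, and then $w$, $s$ and $\lambda$. Moreover,
$\mu_1\le s+2w\le n$ if $i\ge 1$, and $\mu_1\le L=w\le n$ if $i=0$. So
\eqref{eqmu} defines an injection into $\mathcal B(n)$, and this proves the
lemma when $\delta=0$.

Now let $\delta=1$ and $r=n/k$. For every $(w,s)\in\mathcal O$ we have
$$2(r-w)\le k(r-w)=s\le L<r,$$
and hence $2w>r$. If $i\ge 1$, it follows that $\mu_1>r$, that is,
$\mu\notin\mathcal B(r)$.

The value $i=0$ can occur only for odd $L$. For these triples we replace
\eqref{eqmu} by
$$\mu=(\lambda_1+L-1,\lambda_2-1,\ldots,\lambda_L-1).$$
Since $r$ and $L$ are odd and $r>L$, we have $r-L\ge 2$ and
$\lambda_L\ge s\ge 2(r-L)$. Therefore $\mu$ is a partition of $|\lambda|$
which determines $\lambda$, and
$$r<2(r-L)+L-1\le\mu_1\le 2L-1<n.$$
So $\mu\in\mathcal B(n)\setminus\mathcal B(r)$. This partition has exactly one
part that is at least $L'=L+1$. For all other triples the number of such parts
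is $i=L-w$, which is even. Hence the modified map is still injective.
\end{proof}

\subsection{Proof of Theorems \ref{th2} and \ref{th3}}

\begin{proof}[Proof of Theorem~\ref{th3}]
The case $N=M=\infty$ is \eqref{eqFinf}. In the finite case we first reduce to
the smallest value of $M$, as in \cite{Li}. For $M\ge N+c$,
$$F_{N,M}(y;q)=F_{N,N+c}(y;q)\,
\frac{(-zy^{k+1}q^{2N+2c-1};q)_{M-N-c}}{(yq^{N+c};q)_{M-N-c}},$$
and the last quotient has non-negative coefficients. So we may assume that
$M=N+c$.

If $k=1$, then
$$F_{N,M}(y;q)=\frac{(-zy^2q^c;q)_{N+M-1}}{(y;q)_c}
\prod_{c\le j<M}\frac{1}{(1-yq^j)(1+zyq^j)},$$
and Lemma~\ref{lemabs} with $t=y$ gives the result.

Let $k\ge 2$ and $L=M-1$. The coefficient of $y^0$ is $1$, so let $n\ge 1$.
We have $N-1+c=L\le kL$. If $n+c\le k(L-1)+1$, then
$[y^n]F_{N,M}(y;q)\succeq 0$ by Proposition~\ref{prosmall}. Otherwise
\eqref{eqass} holds, and the same conclusion follows from Lemmas~\ref{lemred}
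and \ref{leminj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
The product in question is $F_{N,M}(q^b;q^m)$, so Theorem~\ref{th3} applies.
\end{proof}

\section{Remarks on the sharpness of the results}\label{sec4}

Theorem~\ref{th3} refines the bias of Theorem~\ref{th1}. For $c=0$ and $z=1$,
Equations~\eqref{eqinf} and \eqref{eqFinf} say that
$$\sum_{0\le w\le n/k}\frac{(-1)^wq^{w(n-kw)}}{(q;q)_w(q;q)_{n-kw}}\succeq 0$$
for all $k\in\bN$ and $n\in\bN_0$. In other words, the bias among the
$(kb,b,m)$-copartitions of a given size persists when we also fix the value of
$k\ell(\lambda)+\ell(\mu)$.

For $c=0$ the hypotheses of Theorem~\ref{th3} cannot be relaxed. The
coefficient of $y^kq^0$ in $F_{N,M}(y;q)$ is then $1-z$, so $z\le 1$ is
necessary. The next proposition shows that $N\le M$ is necessary as well.

\begin{proposition}
Let $c=0$, $z=1$ and $k,N,M\in\bN$. Then $F_{N,M}(y;q)\succeq 0$ if and only
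if $N\le M$.
\end{proposition}
\begin{proof}
By Theorem~\ref{th3} we need only consider $N>M$. In this case
$$F_{N,M}(y;q)\equiv(1-yq^M)F_{\infty,\infty}(y;q)\pmod{q^{M+1}}.$$
Choose $n=kr$ with $r$ odd and $n>(k+1)M$; in particular $r>M$. If $w,s\ge 1$
and $kw+s=n$, then $ws>M$. Thus \eqref{eqinf} gives
$$[y^n]F_{\infty,\infty}(y;q)\equiv\frac{1}{(q;q)_n}-\frac{1}{(q;q)_r}
\equiv 0\pmod{q^{M+1}}.$$
Again by \eqref{eqinf}, the coefficient of $y^{n-1}q^0$ in
$F_{\infty,\infty}(y;q)$ is $1$ if $k\ge 2$, and is $2$ if $k=1$. Hence the
coefficient of $y^nq^M$ in $F_{N,M}(y;q)$ is negative.
\end{proof}

\begin{remark}
The numerator in \eqref{eqF} cannot be dropped. For $k\ge 2$ we have
$$[q^1]\frac{1}{(-y^k,y;q)_\infty}=\frac{y+y^2+\cdots+y^{k-1}}{1+y^k},$$
in which $y^{k+1}$ has coefficient $-1$. So Craig's theorem \cite{Cr} on
$1/(q,-q^3;q^4)_\infty$ has no two-variable refinement of this kind, and our
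results do not imply it.
\end{remark}

For $c\ge 1$, the condition $N+c\le M$ is sufficient but not always necessary.
For example, if $k=c=2$ and $z=1$, then
$$F_{1,2}(y;q)=\frac{1+y^3q^2}{1-y}
\left(\frac{1}{1-yq}-\frac{y^2q^2}{1+y^2q^2}\right)\succeq 0.$$
We end with the resulting question.

\begin{problem}
Given $k,c\in\bN$ and $z=1$, determine all pairs $(N,M)$ for which
$F_{N,M}(y;q)\succeq 0$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{And76}
G.~E. Andrews, \emph{The Theory of Partitions}, Addison-Wesley, Reading, MA,
1976.

\bibitem{And18}
G.~E. Andrews, Integer partitions with even parts below odd parts and the mock
theta functions, \emph{Ann. Comb.} \textbf{22} (2018), 433--445.

\bibitem{BE1}
H.~E. Burson and D.~Eichhorn, Copartitions, \emph{Ann. Comb.} \textbf{27}
(2023), 519--537.

\bibitem{BE2}
H.~E. Burson and D.~Eichhorn, On the positivity of infinite products connected
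to partitions with even parts below odd parts and copartitions,
arXiv:2209.13784 (2022).

\bibitem{CF}
P.~Cartier and D.~Foata, \emph{Probl\`emes combinatoires de commutation et
r\'earrangements}, Lecture Notes in Math. 85, Springer, Berlin, 1969.

\bibitem{Ch21}
S.~Chern, Note on partitions with even parts below odd parts,
\emph{Math. Notes} \textbf{110} (2021), 454--457.

\bibitem{Ch22}
S.~Chern, Further results on biases in integer partitions,
\emph{Bull. Korean Math. Soc.} \textbf{59} (2022), 111--117.

\bibitem{Cr}
W.~Craig, Seaweed algebras and the index statistic for partitions,
\emph{J. Math. Anal. Appl.} \textbf{528} (2023), 127544.

\bibitem{GR}
G.~Gasper and M.~Rahman, \emph{Basic Hypergeometric Series}, 2nd ed.,
Cambridge University Press, Cambridge, 2004.

\bibitem{KKL}
B.~Kim, E.~Kim and J.~Lovejoy, Parity bias in partitions,
\emph{European J. Combin.} \textbf{89} (2020), 103159.

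\bibitem{Li}
H.~Li, Further results on non-negativity conjectures for copartition products,
arXiv:2609.16913 (2026).

\bibitem{SZ}
M.~J. Schlosser and N.~H. Zhou, Residue class biases in unrestricted
partitions, partitions into distinct parts, and overpartitions, arXiv preprint
(August 2024).

\bibitem{Vi}
G.~X. Viennot, Heaps of pieces, I: Basic definitions and combinatorial lemmas,
in: \emph{Combinatoire \'enum\'erative}, Lecture Notes in Math. 1234, Springer,
Berlin, 1986, 321--350.

\end{thebibliography}

\end{document}
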